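\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Frob}{\mathrm{Frob}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
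\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\title{Integral local--global compatibility for Hilbert modular forms of low weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove an integral form of local--global compatibility for Hilbert modular forms of any weight, including partial weight one, at unramified residue characteristics and for irreducible residual representations. For a form of low weight, it determines the exact divisibility of the monodromy operator at a Steinberg place. It also shows that almost all the residual representations have the same conductor as the form.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the ramification of the Galois representations attached to Hilbert modular forms, when some of the weights are allowed to equal one. Let $F$ be a totally real field of degree $d\ge2$, with absolute Galois group $G_F$. Let $\pi$ be the cuspidal representation of $\GL_2(\A_F)$ generated by a holomorphic newform of conductor $\n$, whose weights $k_\tau\ge1$ have the same parity. Let $E$ be a sufficiently large number field and $\lambda|p$ a prime of $E$.

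By work of Carayol \cite{Ca2}, Taylor \cite{Ta} and others, completed in low weight by Jarvis \cite{Ja1}, there is an irreducible representation $r_\lambda:G_F\to\GL_2(E_\lambda)$ attached to $\pi$. These authors prove that it is compatible with the local Langlands correspondence at $v\nmid p$, with one exception. If some $k_\tau$ is $1$ and $\pi_v$ is special, they determine only the semisimplification. In that case Newton \cite{Ne} has proved the following.

\begin{theorem}[Newton]\label{newton}
Let $v\nmid p$ be a place where $\pi_v$ is special. Assume that
\begin{enumerate}
\item $p$ is unramified in $F$;
\item $\pi_\pf$ is unramified for every $\pf|p$;
\item the two Satake parameters of $\pi_\pf$ are distinct, for every $\pf|p$;
\item the reduction $\overline r_\lambda$ is absolutely irreducible.
\end{enumerate}
Then the monodromy operator of $r_\lambda$ at $v$ is non-zero, so local--global compatibility holds at $v$.
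\end{theorem}

This leaves open how divisible the monodromy operator is. It might, for instance, vanish modulo infinitely many $\lambda$. We answer this by proving local--global compatibility for forms with torsion coefficients.

Let $\OO$ be the ring of integers in a large finite extension of $\Q_p$. A \emph{coefficient ring} is an Artinian local $\OO$-algebra whose residue field is algebraic over $\F_p$. For such a ring $A$ and any weight $\kappa$, let $M_\kappa(A)$ be the space of Katz Hilbert modular forms of weight $\kappa$ and all levels prime to $p$ (see \ref{hmf}). No parity or regularity condition is imposed on $\kappa$, and these forms need not lift to characteristic zero. Write $K_v=\GL_2(\OO_{F_v})$, let $\Iw_v\subset K_v$ be the Iwahori subgroup, and put $\eta_v=\left(\begin{smallmatrix}0&1\\ \varpi_v&0\end{smallmatrix}\right)$. Our main result is:

\begin{theorem}\label{main}
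Suppose that $p$ is unramified in $F$. If $p=2$, suppose also that the primes above $p$ have even residue degree. Let $A$ be a coefficient ring and let $f\in M_\kappa(A)$ be a Hecke eigenform with zero annihilator in $A$ and absolutely irreducible residual Galois representation. Then the eigenvalues of $f$ define a representation $\rho_f:G_F\to\GL_2(A)$.

Let $v\nmid p$, and suppose that $f$ has level $U^v\Iw_v$. Then $\rho_f$ is unramified at $v$ if and only if $f$ is \emph{old at $v$}, meaning that
\[f=g_1+\eta_vg_2\]
for forms $g_1,g_2\in M_\kappa(A)$ of level $U^vK_v$.
\end{theorem}

The forms $g_i$ have the same weight as $f$. Over a field we can treat every level at $v$.

\begin{theorem}\label{optimal}
Suppose that $p$ is odd and unramified in $F$. Let $\rhobar:G_F\to\GL_2(\Fb)$ be an irreducible representation which arises from an eigenform in $M_\kappa(\Fb)$, and let $\mathfrak c$ be an ideal prime to $p$. Then $\rhobar$ arises from an eigenform of weight $\kappa$ and level $U_1(\mathfrak c)$ if and only if its prime-to-$p$ Artin conductor divides $\mathfrak c$.
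\end{theorem}

For the representations $r_\lambda$ we obtain the following strengthening of Theorem \ref{newton}.

\begin{theorem}\label{char0}
Let $\pi$ be as above, with $\pi_v$ special.
\begin{itemize}
\item[(a)] Assume (1), (2) and (4), that $p$ is odd, and that $\pi_v$ is an unramified twist of Steinberg. Scale the newform $f$ of $\pi$ to be $\lambda$-integral and non-zero modulo $\lambda$. For each $n$, inertia at $v$ acts trivially on $r_\lambda$ modulo $\lambda^n$ if and only if $f\bmod\lambda^n$ is old at $v$.
\item[(b)] Theorem \ref{newton} holds without hypothesis (3).
\item[(c)] For all but finitely many $\lambda$, the representation $\overline r_\lambda$ is absolutely irreducible, its prime-to-$p$ Artin conductor is $\n$, and its image contains a conjugate of $\SL_2(\F_p)$.
\end{itemize}
\end{theorem}

\subsection{The technical hypotheses}
Theorem \ref{main} needs no Taylor--Wiles hypothesis and no condition on the Galois representation at $p$. It includes the case where $\mathbf Nv\equiv1\bmod p$ and Frobenius at $v$ is residually scalar, in which Mazur's principle does not apply.

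We have not removed hypotheses (1), (2) and (4). Hypothesis (2) puts the newform in the space of Katz forms. Hypothesis (4) makes the lattice in $r_\lambda$ unique up to scaling, and is used throughout. Hypothesis (1) is used for the geometry of the Goren--Oort strata. The restriction at $p=2$ in Theorem \ref{main} comes from our use of \cite{TX}.

\subsection{Sketch of proof}
We restrict $f$ to an infinitesimal neighbourhood of the superspecial points. This gives an automorphic form on a definite quaternion algebra, as in work of Serre \cite{Se} and Howe \cite{Ho}. If $\rho_f$ is unramified at $v$, a refinement of Ribet's level lowering argument \cite{Ri} shows that this quaternionic form is old. So $g_1$ and $g_2$ exist near the superspecial points, and the problem is to extend them to the whole Hilbert modular variety.

Cutting by Hasse invariants, in the manner of Boxer \cite{Bo} and Goldring--Koskivirta \cite{GK}, we reduce to extending them over a thickening of the one-dimensional strata. The obstruction is a class in coherent $H^1$ which is fixed by $\SL_2(F_v)$. Each stratum is either a union of projective lines or, by a theorem of Tian and Xiao \cite{TX}, the special fibre of a Shimura curve. In the second case we use Artin--Schreier theory to move the obstruction into the \'etale cohomology of a Shimura curve in characteristic zero. There it vanishes by Ihara's lemma.

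In Section \ref{notation} we reduce Theorem \ref{main} to two propositions, which are proved in Sections \ref{curves} and \ref{strata}. Sections \ref{opt} and \ref{end} contain the proofs of Theorems \ref{optimal} and \ref{char0}.

\subsection{Other approaches}
The plan of detecting monodromy by lowering the level on a quaternion algebra, and then proving that the result is classical, is Newton's. He obtains classicality by gluing overconvergent forms, which requires (3). Luu \cite{Luu} has a conditional approach by modularity lifting.

In cohomological weight, level lowering modulo $p$ over totally real fields is due to Jarvis \cite{Ja2,Ja3}, Rajaei \cite{Raj} and Fujiwara \cite{Fu}. Versions modulo prime powers, again in cohomological weight and under various hypotheses, appear in \cite{CP,Mo,DoT}. Ihara's lemma for Shimura curves was proved by Diamond and Taylor \cite{DT} over $\Q$ with conditions at $p$, and by Manning and Shotton \cite{MS} for large residual image. We need both tools without such hypotheses, so Section \ref{curves} includes proofs.

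\subsection{Examples}
Moy and Specter \cite{MoS} have found a non-CM form of partial weight one which is special at a finite place. Theorem \ref{char0} applies to it.

\section{Notation and reductions}\label{notation}
Until Section \ref{end}, the prime $p$ is as in Theorem \ref{main}. We write $L$ and $\F$ for the fraction field and residue field of $\OO$, which we enlarge when convenient. We fix $\overline\Q_p\cong\C$, and so identify the set $\Sigma$ of real places of $F$ with $\mathrm{Hom}(\OO_F,\Fb)$. Put $G^p=\GL_2(\A_F^{\infty,p})$. For a finite place $r$, let $q_r$ be its norm, $\Frob_r$ a geometric Frobenius element, and $K_r(1)\subset K_r$ the principal congruence subgroup of level $r$.

For a smooth representation $\Pi$ of $\GL_2(F_r)$ we put
\[i_r:(\Pi^{K_r})^2\to\Pi^{\Iw_r},\qquad i_r(x,y)=x+\eta_ry.\]
The groups $K_r$ and $\eta_rK_r\eta_r^{-1}$ generate $\SL_2(F_r)K_r$. So if $i_r(x,y)=0$, then $x$ and $y$ are fixed by $\SL_2(F_r)$.

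\subsection{Hecke modules}
Let $P$ be a finite set of finite places containing $v$, the places above $p$, and the places where the level or the quaternion algebra in use is ramified. We enlarge $P$ as needed. Put $\T=\OO[T_r,S_r:r\notin P]$. A maximal ideal $\m$ with finite residue field is \emph{non-Eisenstein} if there is an absolutely irreducible $\rhobar:G_F\to\GL_2(\T/\m)$, unramified outside $P$, such that $\rhobar(\Frob_r)$ has characteristic polynomial $X^2-T_rX+q_rS_r$ for $r\notin P$.

Given such an ideal, we may assume that $\T/\m=\F$. Let $\rho:G_F\to\GL_2(R)$ be the universal deformation of $\rhobar$ unramified outside $P$. The natural map $\T\to R$ has dense image \cite{Ca4}. Let $J\subset R$ be the ideal generated by the entries of $\rho(\sigma)-1$, for $\sigma$ in the inertia group at $v$.

\begin{lemma}\label{eis}
The operator $\Delta_r=T_r^2-(q_r+1)^2S_r$ kills every vector fixed by $\SL_2(F_r)K_r$. If $\m$ is non-Eisenstein, then $\Delta_r\notin\m$ for infinitely many $r$.
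\end{lemma}
\begin{proof}
On such vectors $T_r=(q_r+1)\eta_r$, and $\eta_r^2=S_r$. Suppose that $\Delta_r\in\m$ for almost all $r$. By Chebotarev, each element of $\rhobar(G_{F(\zeta_p)})$ has equal eigenvalues. The projective image of $G_{F(\zeta_p)}$ is then a normal $p$-subgroup of the projective image of $G_F$, so it is trivial by irreducibility. Hence the projective image of $G_F$ is cyclic, which is impossible.
\end{proof}

\begin{definition}
A smooth representation of $G^p$ over $\OO$ is \emph{generic} if no non-zero vector fixed by $\SL_2(F_v)$ is killed by a non-Eisenstein ideal (for any $P$). We use the same term for inner forms of $G^p$ which are split at $v$.
\end{definition}

\begin{remark}\label{formal}
In a generic representation, no non-zero vector fixed by $\SL_2(F_v)$ is killed by a power of a non-Eisenstein ideal. Subrepresentations and extensions of generic representations are generic.

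Suppose that $\SL_2(\A_F^{\infty,p})$ acts trivially on a subrepresentation $\Pi_0\subset\Pi$. Then $\Pi_0$ is generic by Lemma \ref{eis}. If $\Pi$ is generic, so is $\Pi/\Pi_0$. Indeed, given a non-zero vector of $\Pi/\Pi_0$ fixed by $\SL_2(F_v)$ and killed by $\m$, we obtain one in $\Pi$ by lifting it and applying a suitable $\Delta_r\notin\m$.
\end{remark}

\subsection{Hilbert modular forms and varieties}\label{hmf}
We follow \cite[\S\S2--5]{DS}. For sufficiently small compact open $U\subset G^p$, let $Y_U$ be the smooth model over $\OO$ of the Hilbert modular variety of level $U\GL_2(\OO_F\otimes\Z_p)$. Let $\omega_\tau$ and $\delta_\tau$ be the Hodge line and the determinant of the $\tau$-part of $H^1_{\mathrm{dR}}$ of the universal abelian variety.

A weight is a pair $\kappa=(k,l)\in\Z^\Sigma\times\Z^\Sigma$. For a coefficient ring $A$, the \emph{automorphic line bundle}
\[\cA^\kappa=\bigotimes_\tau\omega_\tau^{k_\tau}\otimes\delta_\tau^{l_\tau}\]
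descends to $Y_{U,A}$ once $U$ is small enough. We put $M_\kappa(A)=\varinjlim_UH^0(Y_{U,A},\cA^\kappa)$. The group $G^p$ acts through prime-to-$p$ isogenies, and a form has level $U$ if it is fixed by $U$. Normalising this action by a power of $|\det|$ would only twist the Galois representations by a power of the cyclotomic character. Eigenforms are required to be eigenvectors for almost all $T_r$ and $S_r$.

When $U$ is omitted we mean the tower over all sufficiently small $U$, and cohomology means the direct limit over the tower. An \emph{equivariant} sheaf is a sheaf pulled back from a finite level, together with a compatible action of $G^p$.

\subsection{Quaternionic forms}
Let $D/F$ be a totally definite quaternion algebra and $W$ an $\OO$-module. For compact open $V\subset D^\times(\A_F^\infty)$, let $S_D(V,W)$ be the module of functions $D^\times\backslash D^\times(\A_F^\infty)/V\to W$. Let $S_D(V_p,W)$ be the limit over all levels away from $p$. If $D$ is split at $v$, this limit is generic, since by strong approximation an $\SL_2(F_v)$-invariant function factors through the reduced norm.

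We call $V_p$ \emph{small} if it lies in $1+p^2\OO_{D,p}$ for a maximal order $\OO_D$. The arithmetic groups attached to $V$ are then torsion free modulo the centre, whatever the level away from $p$. The same holds for indefinite algebras.

By the Jacquet--Langlands correspondence and \cite{Ca2,Ta,Ca4}, the action of $\T$ on $S_D(V,W)_\m=S_D(V,\OO)_\m\otimes W$ extends to $R$. Local--global compatibility is known for these forms of weight two, so $J$ acts as zero if $V_v=K_v$.

We will prove the following two statements.

\begin{proposition}\label{lower}
Let $D$ be split at $v$, let $V_p$ be small and let $\m$ be non-Eisenstein. For every $\OO$-module $W$,
\[S_D(V^v\Iw_v,W)_\m[J]=i_v\big(S_D(V^vK_v,W)_\m^2\big).\]
\end{proposition}

\begin{proposition}\label{sat}
Let $A$ be a coefficient ring with residue field $\Fb$, let $\kappa$ be a weight and let $U\subset G^p$ be compact open. There are representations $N\subset S$ of $G^p$ and an equivariant map $M_\kappa(A)\to N$ such that:
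\begin{itemize}
\item $S$ is a finite direct sum of spaces $S_D(V_p,W)$, where $D$ is split at the finite places away from $p$, the group $V_p$ is small, and $W$ is a finitely generated $A$-module;
\item $S/N$ is generic;
\item $M_\kappa(A)^U\to N^U$ is bijective.
\end{itemize}
\end{proposition}

\begin{lemma}
Propositions \ref{lower} and \ref{sat} imply Theorem \ref{main}.
\end{lemma}
\begin{proof}
By faithfully flat base change we may assume that $A$ has residue field $\Fb$. Let $\m$ be the ideal given by the residual eigenvalues of $f$. Apply Proposition \ref{sat} with $U=U^vK_v(1)$. Then $M_\kappa(A)\to N$ is also bijective at the levels $U^v\Iw_v$ and $U^vK_v$.

It follows that $\T$ acts on $M_\kappa(A)^U_\m$ through a finite quotient of $R$. Since $f$ has zero annihilator, its eigenvalues define a map $R\to A$, and hence $\rho_f$. This representation is unramified at $v$ if and only if $Jf=0$. If $f$ is old, then projecting $g_1,g_2$ to their $\m$-components shows that $Jf=0$.

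Conversely, suppose that $Jf=0$. By Proposition \ref{lower} we have $f=i_v(g_1,g_2)$ with $g_1,g_2\in S_\m^{U^vK_v}$. As $f\in N$, the images of $g_1,g_2$ in $S/N$ are fixed by $\SL_2(F_v)$. They are killed by a power of $\m$, so they vanish. Thus $g_1,g_2$ lie in $N^{U^vK_v}=M_\kappa(A)^{U^vK_v}$.
\end{proof}

\section{Shimura curves and level lowering}\label{curves}

\subsection{Cohomology of Shimura curves}\label{facts}
We recall some results from \cite{Ca1,Ca2,Ca4,Va}; see also \cite{Ja2,Raj}. Let $B/F$ be a quaternion algebra split at exactly one real place. Let $M(V)$ be its Shimura curve of level $V$, with $V_p$ small. We normalise the canonical model so that $\Frob_r$ satisfies $X^2-T_rX+q_rS_r$ on $H^1$.

For non-Eisenstein $\m$, put $H=H^1(M(V)_{\overline F},\OO)_\m$. The localisations of $H^0$ and $H^2$ vanish. Hence $H$ is torsion free, $H\otimes\F=H^1(M(V)_{\overline F},\F)_\m$, and pullback to a deeper level is injective on $H\otimes\F$. The ring $R$ acts, and $H\cong\rho\otimes_RM$ for an $R$-module $M$.

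For $r\nmid p$, let $B(r)$ be the definite algebra obtained by changing the invariants of $B$ at $r$ and at the split real place. In the two cases below, $M(V)$ has a regular semistable model at $r$, and changes of level away from $r$ are \'etale. Let $\mathsf G$ be the dual graph of the geometric special fibre. We localise its homology and cohomology at $\m$.

\begin{itemize}
\item[(i)] \emph{$B$ is split at $r$ and $V_r=\Iw_r$.} The special fibre consists of two copies of the smooth special fibre of $M(V^rK_r)$. The restrictions of $i_r(x,y)$ to them are
\begin{equation}\label{ES}
x+\Frob_r\,y\qquad\text{and}\qquad S_r^{-1}\Frob_r\,x+y.
\end{equation}
The edges of $\mathsf G$ form the double coset space for $B(r)$ with maximal level at $r$. Both $H_1(\mathsf G,\OO)$ and $H^1(\mathsf G,\OO)$ equal the localised module of functions on edges, because the vertices contribute nothing at $\m$.
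\item[(ii)] \emph{$B$ is ramified at $r$ and $V_r$ is maximal.} The components of the special fibre are rational. The edges form the double coset space for $B(r)$ with level $\Iw_r$ at $r$, and the vertices form two copies of that with level $K_r$. So $H^1(\mathsf G,\OO)=\operatorname{coker}i_r$ and $H_1(\mathsf G,\OO)=\ker t_r$. Here $t_r$ is the transpose of $i_r$ for the standard pairing $(g,g')=\sum_xg(x)g'(x)$.
\end{itemize}

In both cases there are mutually dual maps $H^1(\mathsf G,\OO)\hookrightarrow H$ and $\partial_r:H\twoheadrightarrow H_1(\mathsf G,\OO)$. They commute with pullbacks and traces away from $r$. In case (ii) they form a short exact sequence.

Let $\sigma_r$ be an element of inertia which maps to a fixed generator of $\Z_p(1)$, and put $N_r=\sigma_r-1$. By the Picard--Lefschetz formula, $\pm N_r$ is the composite $H\to H_1(\mathsf G,\OO)\to H^1(\mathsf G,\OO)\to H$. In terms of the Poincar\'e pairing,
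\begin{equation}\label{PL}
\langle h,N_rh'\rangle=\pm(\partial_rh,\partial_rh').
\end{equation}
Finally, $\Frob_r$ acts on the quotient $H_1(\mathsf G,\OO)$ in the same way as an endomorphism of $H$ commuting with $G_F$ and $\T$. This is a scalar multiple of the action of an element of $B_r^\times$ normalising $V_r$.

\subsection{Ihara's lemma}
Call a place $w\notin P$ \emph{auxiliary} for $\m$ if $\rhobar(\Frob_w)$ is not scalar and $\Delta_w\in\m$. The eigenvalues of $\rhobar(\Frob_w)$ are then $a$ and $q_wa$, where $a^2=S_w$ modulo $\m$.

Such places exist by Chebotarev whenever $\rhobar$ is totally odd, as it is if $\m$ is automorphic. For odd $p$ we use a complex conjugation. For $p=2$ we use an element of order two in the projective image. There is one, because subgroups of odd order in $\mathrm{PGL}_2(\overline\F_2)$ are cyclic.

As in \cite{MS}, we use an auxiliary place to reduce Ihara's lemma to the definite case.

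\begin{proposition}\label{ihara}
\begin{itemize}
\item[(a)] If $w$ is auxiliary for $\m$, then $i_w$ is injective on $(H\otimes\F)^2$.
\item[(b)] If $B$ is split at $v$, then $\varinjlim_{V^p}H^1(M(V_pV^p)_{\overline F},\Fb)$ is generic.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The kernel is stable under $G_F$, and by \eqref{ES} its elements satisfy $x=-\Frob_wy$. So it is isomorphic to its projection to the second factor, and on that projection $\Frob_w$ commutes with $G_F$. A non-zero kernel would have $\rhobar$ as a subquotient, and then $\rhobar(\Frob_w)$ would be scalar.

(b) Suppose that for some $V$ and $\m$, the space of classes in $(H\otimes\F)[\m]$ fixed by $\SL_2(F_v)$ is non-zero. It is a direct sum of copies of $\rhobar$. Choose an auxiliary place $w$ and a non-zero $x$ in this space with $\Frob_wx=ax$.

The class $z=i_w(x,-a^{-1}x)$ is non-zero by (a). It comes from the special fibre at $w$, and by \eqref{ES} it vanishes on both copies of the smooth curve. So $z$ lies in $H^1(\mathsf G,\F)$, which is a space of forms on $B(w)$. This identification respects the action of $\GL_2(F_v)$ as the level at $v$ varies. Since $z$ is fixed by $\SL_2(F_v)$ and killed by $\m$, this contradicts the genericity of forms on $B(w)$.
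\end{proof}

\subsection{Proof of Proposition \ref{lower}}
We use the two Shimura curves of Ribet's argument \cite{Ri}, but compare volumes of lattices in place of multiplicities. Comparisons of a similar kind appear in \cite{RT}.

The pairings above match $\m$ with the ideal $\m^\vee$ attached to $\rhobar^\vee(-1)$. In this proof we localise all modules at the set $\{\m,\m^\vee\}$, and use $\rho$ and $J$ for the corresponding objects over both factors. Choose a place $w$ which is auxiliary for $\m$, and hence for $\m^\vee$. Put
\[S=S_D(V^{vw}\Iw_v\Iw_w,\OO),\qquad S_0=S_D(V^v\Iw_v,\OO).\]
Let $\Lambda_v,\Lambda_w\subset S$ be the kernels of $t_v,t_w$, and let $\Lambda_0\subset S_0$ be the kernel of $t_v$. Since $J$ kills forms of level $K_v$, we have $JS\subset\Lambda_v$ and $JS_0\subset\Lambda_0$. We will show that
\begin{equation}\label{goal}
\Lambda_0=JS_0.
\end{equation}

This suffices. Indeed, $t_v$ is surjective, because $i_v$ is injective with coefficients in $\F$ by genericity. So \eqref{goal} identifies $S_0/JS_0$ with $S_D(V^vK_v,\OO)^2$. Now apply $\mathrm{Hom}_\OO(-,W)$, noting that transposition replaces $\rho$ by $\rho^\vee(-1)$ and so preserves $J$.

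For $s\in\{v,w\}$, change the invariants of $D$ at $s$ and at one real place. Take the Shimura curve with maximal level at $s$, Iwahori level at the other of the two places, and level $V^{vw}$ elsewhere. Write $H^s=\rho\otimes M^s$ for its cohomology. Let $S'$ be the module of forms on the definite algebra obtained by ramifying $D$ at $v$ and $w$, with maximal level at both. By \ref{facts} we have four surjections
\[\partial_w:H^w\to\Lambda_w,\qquad\partial_v:H^w\to S',\qquad\partial_w:H^v\to S',\qquad\partial_v:H^v\to\Lambda_v.\]
The Hecke operators outside $P\cup\{w\}$ act on all these modules through their image $T$ in $\mathrm{End}(S)$. This is a reduced finite flat $\OO$-algebra. We now regard $\rho$ as the corresponding free $T$-module of rank two.

\medskip
\emph{Step 1: the place $w$.} Since $\Frob_w$ is residually non-scalar, $\rho$ has a basis of the form $e,\Frob_we$. Let $[\ ,\ ]$ be the determinant in this basis, and put $b=[e,N_we]\in T$.

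An endomorphism of $H^s$ commuting with $T$ and $G_F$ comes from an endomorphism of $M^s$. So the last assertion of \ref{facts} gives $\partial_w(\Frob_we\otimes M^s)\subset\partial_w(e\otimes M^s)$. Hence
\begin{equation}\label{cyclic}
\partial_w(e\otimes M^s)=\partial_w(H^s).
\end{equation}

Take $s=w$. By comparing ranks, $\partial_w$ is injective on $e\otimes M^w$. Therefore $H^w$ is the direct sum of $e\otimes M^w$ and $H^1(\mathsf G,\OO)=S/i_w(S_0^2)$. The map $x\otimes m\mapsto[e,x]m$ identifies the second summand with $M^w$, and takes $N_wH^w=N_w(e\otimes M^w)$ to $bM^w$. By the description of $N_w$, the modules $\Lambda_w$ and $bS$ thus have the same image in $S/i_w(S_0^2)$. Since $bS\subset\Lambda_w$ and $\Lambda_w\cap i_w(S_0^2)=0$, we obtain
\begin{equation}\label{atw}
\Lambda_w=bS.
\end{equation}

\medskip
\emph{Step 2: volumes.} We may assume that $T\otimes L$ is a product of copies of $L$, indexed by automorphic representations $\xi$. Let $\epsilon$ be the idempotent cutting out those $\xi$ which are special at both $v$ and $w$, and put $Q=\epsilon(T\otimes L)$.

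Let $r\in\{v,w\}$. For each such $\xi$, the operator $N_r$ on $\rho_\xi$ is nilpotent of rank one, so the form $[x,N_ry]$ is symmetric of rank one. After enlarging $L$, there is therefore a $T$-linear map $\ell_r:\rho\to Q$ with
\[\epsilon[x,N_ry]=\ell_r(x)\ell_r(y).\]
The maps $\partial_r$ and $N_r$ have the same kernel. So on $H^s$ we can write
\[\epsilon\,\partial_r(x\otimes m)=\ell_r(x)\,\phi^s_r(\epsilon m),\]
where $\phi^s_r$ is a $Q$-linear isomorphism from $\epsilon M^s\otimes L$ to $\epsilon S\otimes L$ if $r=s$, and to $S'\otimes L$ otherwise. Define an automorphism of $\epsilon S\otimes L$ by
\[u=\phi^v_v\,(\phi^v_w)^{-1}\phi^w_v\,(\phi^w_w)^{-1}.\]

We claim that $\det_Lu$ is a unit. For each $\xi$, choose a non-zero $G_F$-equivariant pairing $\rho_\xi\times\rho_{\xi^\vee}\to L(-1)$, and write it as $[x,\theta x']$. The isomorphism $\theta$ intertwines the two representations up to a character unramified at $v$ and $w$. It therefore commutes with $N_v$ and $N_w$, and
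\[\ell_r(\theta x')^2=[\theta x',\theta N_rx']=\det\theta\cdot\ell_r(x')^2.\]
By Schur's lemma, the Poincar\'e pairing between the $\xi$- and $\xi^\vee$-parts of $H^s$ has the form $[x,\theta x']\langle m,m'\rangle_s$. Formula \eqref{PL} now gives
\[(\phi^s_rm,\phi^s_rm')=\pm\sqrt{\det\theta}\;\langle m,m'\rangle_s.\]
Up to sign, the factor is the same for all $r$ and $s$. So $u$ preserves, up to sign, the perfect pairing between the $\xi$- and $\xi^\vee$-parts of $S\otimes L$. Multiplying over $\xi$ gives $(\det_Lu)^2=\pm1$, which proves the claim.

Put $\mathfrak a=\ell_v(\rho)$ and $\mu=\ell_w(e)$, so that $\mathfrak a^2=\epsilon JT$ and $\mu^2=\epsilon b$. In view of \eqref{cyclic}, the four surjections say that
\[\mu\,\phi^w_w(\epsilon M^w)=\epsilon\Lambda_w,\quad\mathfrak a\,\phi^w_v(\epsilon M^w)=S',\quad\mu\,\phi^v_w(\epsilon M^v)=S',\quad\mathfrak a\,\phi^v_v(\epsilon M^v)=\epsilon\Lambda_v.\]
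In particular $\mu\in Q^\times$. Combining these equalities with \eqref{atw} gives
\[\epsilon\Lambda_v=\mathfrak a^2\mu^{-2}u(\epsilon\Lambda_w)=u(\epsilon JS).\]
The lattices $\epsilon JS\subset\epsilon\Lambda_v$ thus have the same volume, and so they are equal.

\medskip
\emph{Step 3: removing $w$.} By Step 2, an element of $\Lambda_v$ differs from an element of $JS$ by an element of $\Lambda_v$ killed by $\epsilon$. The latter is rationally old at $w$. Since $i_w$ is injective with torsion free cokernel, it lies in $i_w(\Lambda_0^2)$. Hence $\Lambda_v=JS+i_w(\Lambda_0^2)$.

By the dual of Proposition \ref{ihara}(a), the pair of trace maps at $w$ is surjective on $H^v$. Applying $\partial_v$ gives $t_w(\Lambda_v)=\Lambda_0^2$. It follows that the matrix
\[t_wi_w=\begin{pmatrix}q_w+1&T_w\\ S_w^{-1}T_w&q_w+1\end{pmatrix}\]
acts surjectively on $(\Lambda_0/JS_0)^2$. This matrix is singular modulo $\m$ and modulo $\m^\vee$, because $w$ is auxiliary. Nakayama's lemma now gives \eqref{goal}.\qed

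\section{Goren--Oort strata}\label{strata}

\subsection{Partial Hasse invariants}\label{hasse}
We use \cite{GO} and \cite[\S5]{DS}. Let $\overline Y=Y_{\Fb}$. Frobenius permutes $\Sigma$, with one cycle $\Sigma_\pf$ for each $\pf|p$, and we write $\tau^-$ for the predecessor of $\tau$. The partial Hasse invariant $h_\tau$ is a $G^p$-invariant section of $\omega_{\tau^-}^p\otimes\omega_\tau^{-1}$.

For $I\subset\Sigma$, let $Z_I$ be the common zero locus of the $h_\tau$ with $\tau\in I$. It is smooth of codimension $|I|$, and proper if $I\ne\emptyset$. Frobenius and Verschiebung give equivariant isomorphisms $\delta_\tau\cong\delta_{\tau^-}^p$ on $\overline Y$, and $\omega_\tau\otimes\omega_{\tau^-}^p\cong\delta_\tau$ on $Z_{\{\tau\}}$. So, in the group of equivariant line bundles on $Z_I$ modulo torsion of order prime to $p$, we have
\begin{equation}\label{pic}
\delta_\tau=0,\qquad p\,\omega_{\tau^-}=\begin{cases}\omega_\tau+[Z_{I\cup\{\tau\}}]&\text{if }\tau\notin I,\\ -\omega_\tau&\text{if }\tau\in I.\end{cases}
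\end{equation}
Put $\omega=\bigotimes_\tau\omega_\tau$. A power of $\omega$ extends to an ample line bundle on the minimal compactification $Y_U^*$, whose boundary is finite over $\OO$ (see \cite{Di}).

\begin{lemma}\label{sections}
For $I\ne\Sigma$, some positive power of $\omega$ has an invariant section $s_I$ on $Z_I$ whose divisor is $\sum_{\sigma\notin I}c_\sigma Z_{I\cup\{\sigma\}}$, with every $c_\sigma>0$.
\end{lemma}
\begin{proof}
Solve \eqref{pic} for the $\omega_\tau$ with rational coefficients, by iteration. The coefficient of $[Z_{I\cup\{\sigma\}}]$ in $\omega$ is $\sum_{j\ge1}\pm p^{-j}$, where the signs are periodic and the first is $+$. This is positive, even for $p=2$. Now clear denominators and torsion.
\end{proof}

\subsection{Superspecial points}\label{ss}
The finite scheme $\s=Z_\Sigma$ is the superspecial locus. Since $\omega$ is ample, Lemma \ref{sections} shows that $\s$ meets every component of every one-dimensional stratum.

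Let $x$ be an $\Fb$-point of the tower $\overline Y$, with abelian variety $A_x$. Let $\Gamma_x\subset G^p$ be the group of $\OO_F$-linear prime-to-$p$ quasi-isogenies of $A_x$. The Hecke orbit of $x$ at level $U$ is $\Gamma_x\backslash G^p/U$. The stabiliser of $x$ in $G^p$ is the product of $\Gamma_x$ and the closure of $\OO_F^\times$.

If $x\in\s$, then $D=\mathrm{End}_F^0(A_x)$ is a totally definite quaternion algebra, split at the finite places away from $p$. We have $\Gamma_x=D^\times\cap V_x$, where $V_x=\mathrm{Aut}_{\OO_F}(A_x[p^\infty])$. By weak approximation the orbit is $D^\times\backslash D^\times(\A_F^\infty)/V_xU$.

\begin{lemma}\label{points}
If $\cE$ is an equivariant coherent sheaf on $\overline Y$ supported on $\s$, then $H^0(\cE)$ is generic.
\end{lemma}
\begin{proof}
Let $x\in\varprojlim_U\s_U$, and let $O_x$ be the closure of its $\SL_2(F_v)$-orbit. By strong approximation, $O_x$ is stable under $\SL_2(F_r)$ for all $r\nmid pv$. The support of a section is open and closed, so an $\SL_2(F_v)$-invariant section which vanishes at $x$ vanishes on $O_x$.

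The restrictions to $O_x$ of the invariant sections therefore form a finite-dimensional smooth representation of $\SL_2(F_r)$. Such a representation is trivial. As $x$ was arbitrary, every invariant section is fixed by all these groups, and Lemma \ref{eis} applies.
\end{proof}

\subsection{The one-dimensional strata}
Fix $\tau\in\Sigma_\pf$ and let $Z=Z_{\Sigma\smallsetminus\{\tau\}}$. Let $f_\pf=|\Sigma_\pf|$ and $q=p^{f_\pf}$. The main step in the proof of Proposition \ref{sat} is the following.

\begin{proposition}\label{H1}
Let $\cL$ be the restriction to $Z$ of an automorphic line bundle. For all large $m$, we have $H^0(\cL(-m\s))=0$, and $H^1(\cL(-m\s))$ is generic.
\end{proposition}

The vanishing is clear, since a line bundle of negative degree remains negative at every deeper level. By \eqref{pic}, modulo torsion of order prime to $p$, each $\omega_\sigma$ with $\sigma\in\Sigma_\pf$ is an integer multiple of $\omega_\tau$ on $Z$. The other $\omega_\sigma$ vanish, and
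\begin{equation}\label{deg}
[\s]=\big((-1)^{f_\pf-1}q-1\big)\,\omega_\tau.
\end{equation}

\begin{proof}[Proof when $f_\pf$ is even]
The Kodaira--Spencer isomorphism, adjunction and \eqref{pic} show that the canonical bundle of $Z$ is numerically $2\omega_\tau$. By \eqref{deg} it has negative degree on every component. So the components are projective lines, and the \'etale transition maps are isomorphisms on them.

Attach to $x\in\s$ the group $H^1$ of $\cL(-m\s)$ on the component through $x$. This defines an equivariant sheaf on $\s$. The space $H^1(\cL(-m\s))$ embeds in its sections, so it is generic by Lemma \ref{points}.
\end{proof}

Now suppose that $f_\pf$ is odd, so that $p>2$. Let $B$ be the quaternion algebra ramified at the real places other than $\tau$, and at the primes $\pf'\ne\pf$ above $p$ of odd residue degree. By \cite[Theorem 5.2]{TX}, the tower $Z$ is $G^p$-equivariantly isomorphic to the geometric special fibre at $\pf$ of the tower of Shimura curves $M(V_pU)$ for $B$. Here $V_p$ is a certain compact open subgroup with $V_\pf=K_\pf$.

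Write $\mathcal M$ for the smooth proper model of this tower over $\Z_p^{\mathrm{ur}}$. We use the following standard facts about it \cite{Ca1}.
\begin{itemize}
\item The supersingular points form one Hecke orbit, and all other orbits in the special fibre are infinite. So they are the points of $\s$.
\item A CM point has non-supersingular reduction if $\pf$ splits in its CM field.
\item The local system attached to the representation $(\OO_F/\pf)^2$ of $K_\pf$ extends to an equivariant finite flat group scheme on $\mathcal M$, the $\pf$-torsion of Carayol's divisible module. Over $Z^\circ=Z\smallsetminus\s$ its \'etale quotient has rank one over $\OO_F/\pf$. The local monodromy of this quotient at each point of $\s$ has order $q-1$.
\end{itemize}
Let $\cG$ be the rank one $\Fb$-local system on $Z^\circ$ obtained from this quotient.

\begin{lemma}\label{H0}
For every equivariant coherent sheaf $\cE$ on $Z$, the space $H^0(\cE)$ is generic.
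\end{lemma}
\begin{proof}
The torsion of $\cE$ is supported on a finite Hecke-stable set, hence on $\s$. Let $\mathcal I$ be the ideal of $\s$. For large $m$, the sheaf $\mathcal I^m\cE$ is filtered at one level by line bundles of negative degree. It then has no sections at any level. So $H^0(\cE)$ embeds in $H^0(\cE/\mathcal I^m\cE)$, and Lemma \ref{points} applies.
\end{proof}

\begin{lemma}\label{triv}
There are a small open subgroup $V'_p\subset V_p$ and a finite extension $L'/\Q_p^{\mathrm{ur}}$ with the following property. Let $\mathcal M'$ be the normalisation of $\mathcal M_{\OO_{L'}}$ in the tower $M(V'_pU)_{L'}$, and let $\nu:Z'\to Z$ be its reduced special fibre. Then $\nu^*\cL$ has an invariant trivialisation over $\nu^{-1}(Z^\circ)$.
\end{lemma}

For sufficiently small $U$, the schemes $\mathcal M'_U$ are obtained from one of them by \'etale base change, so they do form a tower.

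\begin{proof}
By \eqref{deg} there is an equivariant isomorphism $\cL^n\cong\OO_Z(c\s)$, with $n$ prime to $p$ and $c/n\in(q-1)^{-1}\Z$. Extracting an $n$th root of this trivialisation gives an equivariant rank one $\Fb$-local system $\cF$ on $Z^\circ$, with $\cF\otimes\OO_{Z^\circ}=\cL$. Its local monodromy along $\s$ has order dividing $q-1$.

Since $\s$ is a single orbit, there is an integer $j$ such that $\cN=\cF\otimes\cG^j$ extends to an equivariant local system on $Z$. It lifts uniquely to $\mathcal M$, and so gives an equivariant local system on the complex tower
\[\Gamma\backslash(\mathfrak H\times G^p/U).\]
Here $\mathfrak H$ is the upper half plane, and $\Gamma$ consists of the elements of $B^\times$ which have totally positive norm and lie in $V_p$. Such a local system is given by a character $\psi:\Gamma\to\Fb^\times$. We show that $\psi$ is trivial on a congruence subgroup.

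The group $\Gamma$ is dense in $\GL_2(\R)_+\times V_p$. Let $\Omega$ be the non-empty open set of pairs $(g_\infty,g_p)$ such that $g_\infty$ has non-real eigenvalues, $g_p\equiv1\bmod p^2$, and $g_\pf$ has distinct eigenvalues in $F_\pf$.

Let $\gamma\in\Gamma\cap\Omega$, with fixed point $z\in\mathfrak H$. As an element of $G^p$, it fixes the CM point $[z,1]$ of the tower, and it acts on the stalk of $\cN$ by $\psi(\gamma)^{\pm1}$. The same holds at the reduction $x$ of this point, and $x$ lies in $Z^\circ$. We compute the action on each factor of $\cN_x$.

The stalk $\cG_x$ comes from a quotient of $(\OO_F/\pf)^2$, on which $\gamma$ acts trivially. For $\cF_x$, regard $x$ as a point of $\overline Y$. By \ref{ss} we can write $\gamma=\gamma'\zeta$, with $\gamma'\in\Gamma_x$ and $\zeta$ in the closure of $\OO_F^\times$. The trace of $\gamma$ is non-zero, so comparing traces gives $\zeta\in F^\times$. Comparing determinants shows that $\zeta$ is a unit at $p$. Hence $\gamma\in\Gamma_x$. Its characteristic polynomial is $(X-1)^2$ modulo $p$, so it acts unipotently on $H^1_{\mathrm{dR}}(A_x)$. It therefore acts trivially on the fibre of $\cL$, and so on $\cF_x$. We conclude that $\psi(\gamma)=1$.

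By density, every element of $\Gamma\cap\Omega\Omega^{-1}$ is a quotient of two elements of $\Gamma\cap\Omega$. So $\psi$ is trivial near the identity, and extends to a locally constant character of $\GL_2(\R)_+\times V_p$. Since $\GL_2(\R)_+$ is connected, $\psi$ is trivial on $\Gamma\cap V'_p$ for some small $V'_p$. We may assume that $V'_\pf\subset K_\pf(1)$.

The pullback of $\cN$ to the tower $M(V'_pU)_{\overline\Q_p}$ now has an invariant trivialisation. This comes from one finite level, so it is defined over some $L'$. It extends over $\mathcal M'$ by normality.

The level structure at $\pf$ likewise extends to two invariant sections of the finite flat group scheme over $\mathcal M'$. Over $\nu^{-1}(Z^\circ)$ they generate its \'etale quotient. Taking the first where its image is non-zero, and the second elsewhere, gives an invariant trivialisation of $\nu^*\cG$. So $\nu^*\cF$ has one too.
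\end{proof}

\begin{proof}[Proof of Proposition \ref{H1} when $f_\pf$ is odd]
Put $\cB=(\nu_*\OO_{Z'})(-\s)$, an equivariant vector bundle on $Z$. We have $H^0(\cB)=0$, since $Z'$ is reduced and each of its components meets $\nu^{-1}(\s)$. For large $m$, Lemma \ref{triv} gives an equivariant injection $\cL(-m\s)\to\cB$. The kernel of the induced map on $H^1$ is $H^0$ of the cokernel, which is generic by Lemma \ref{H0}. It therefore suffices to prove that $H^1(\cB)$ is generic.

We first consider \'etale cohomology. By proper base change and normality, the group $H^1(Z',\F_p)=H^1(\mathcal M',\F_p)$ embeds in the cohomology of the generic fibre over $L'$. So the kernel of its map to the cohomology of the geometric generic fibre lies in the Galois cohomology of $H^0$. The group $\SL_2(\A_F^{\infty,p})$ acts trivially there. By Proposition \ref{ihara}(b) and Remark \ref{formal}, $H^1(Z',\Fb)$ is generic. Now consider the exact sequence
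\[H^0(Z',\Fb)\to H^0(\nu^{-1}(\s),\Fb)\to H^1_c(\nu^{-1}(Z^\circ),\Fb)\to H^1(Z',\Fb).\]
Lemma \ref{points} and Remark \ref{formal} show that $H^1_c(\nu^{-1}(Z^\circ),\Fb)$ is generic.

Let $\varphi$ be the $p$th power map on $\cB$. The Artin--Schreier sequence gives
\[H^1(\cB)^{\varphi=1}=H^1_c(\nu^{-1}(Z^\circ),\F_p).\]
Since $Z'$ is reduced, $\varphi$ embeds $\cB$ in its pushforward by the absolute Frobenius of $Z$. The cokernel is an equivariant coherent sheaf. So the kernel of $\varphi$ on $H^1(\cB)$ is generic, by Lemma \ref{H0}.

Fix a sufficiently small $U$. As $H^0(\cB)=0$, the space $H^1(\cB)^U=H^1(Z_U,\cB)$ is finite-dimensional. Let $C$ be the sum of the non-Eisenstein localisations of its subspace of $\SL_2(F_v)$-invariants. The semilinear map $\varphi$ preserves $C$, because a Frobenius twist of an irreducible representation is irreducible. It is injective on $C$ by the previous paragraph. Hence $C$ is spanned by its $\varphi$-fixed vectors, and so it embeds in $H^1_c(\nu^{-1}(Z^\circ),\Fb)$. This space is generic, so $C=0$.
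\end{proof}

\subsection{Proof of Proposition \ref{sat}}
Replacing $U$ by a normal open subgroup, we may assume that it is sufficiently small. We construct $G^p$-stable closed subschemes
\[Y_A=X_d\supset X_{d-1}\supset\dots\supset X_0\]
with two properties. The reduced subscheme of $X_j$ is the union of the strata of dimension $j$. The sheaf $\cE_j=\cA^\kappa|_{X_j}$ has a finite equivariant filtration whose graded pieces are automorphic line bundles on these strata. For $j=d$, such a filtration comes from a composition series of $A$.

Suppose that $X_j$ is given, with $j\ge1$. After taking powers, the sections $s_I$ on the strata of dimension $j$ all belong to the same power of $\omega$. They vanish where two such strata meet. So a power of the collection $(s_I)$ lies in the conductor ideal, and descends to $(X_j)_{\mathrm{red}}$. For large $a$, the $p^a$th powers of local lifts of this section do not depend on the lifts. We obtain an invariant section $s$ of some $\omega^n$ on $X_j$. By taking further powers we can make $n$ as large as we like.

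Let $X_{j-1}$ be the zero scheme of $s$. Multiplication by $s$ is injective on each graded piece of $\cE_j$, so there is an exact sequence
\begin{equation}\label{cut}
0\to\cE_j\otimes\omega^{-n}\to\cE_j\to\cE_{j-1}\to0.
\end{equation}
On each stratum, $s$ generates the same ideal as a monomial in the partial Hasse invariants. This gives the required filtration of $\cE_{j-1}$. It remains to choose $n$ at each stage.

\medskip
\emph{The case $j\ge2$.} We use the lemma of Enriques--Severi--Zariski \cite[XII, \S1]{SGA}. If a coherent sheaf on a projective scheme over an Artinian ring has depth at least $2$ at every closed point, then $H^0$ and $H^1$ of its sufficiently negative twists vanish.

For $j<d$ this applies to $\cE_j$ at level $U$, since $\cE_j$ is Cohen--Macaulay of dimension $j$. For $j=d$ we apply it to the direct image of $\cE_d$ on $Y_{U,A}^*$. This is coherent of depth at least $2$, because the boundary has codimension $d\ge2$. The sequence \eqref{cut} stays exact on $Y_{U,A}^*$, since $X_{d-1}$ is proper. So for large $n$ the map $H^0(\cE_j)^U\to H^0(\cE_{j-1})^U$ is bijective.

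Put $N=H^0(\cE_1)$. Then $M_\kappa(A)^U\to N^U$ is bijective.

\medskip
\emph{The case $j=1$.} The graded pieces of $\cE_1\otimes\omega^{-n}$ have the form $\cL(-m\s)$, where $m$ grows with $n$. We choose $n$ so that Proposition \ref{H1} applies to all of them. Since their $H^0$ vanish, induction on the filtration shows that $H^1(\cE_1\otimes\omega^{-n})$ is generic. By \eqref{cut}, $N$ embeds in $H^0(\cE_0)$ with generic quotient.

\medskip
\emph{The sheaf $\cE_0$.} Choose a point $x$ in each of the finitely many Hecke orbits in $\s$, and let $W_x$ be the stalk of $\cE_0$ at $x$. By the Serre--Tate theorem, the action of $\Gamma_x$ on the completed stalk of $\cA^\kappa$ extends to a continuous action of $V_x$. The group $\Gamma_x$ is dense in $V_x$. Hence $V_x$ acts on $W_x$, and a small open normal subgroup $V'_x$ acts trivially.

By \ref{ss}, the sections of $\cE_0$ on the orbit of $x$ are the invariants of the finite group $V_x/V'_x$ acting diagonally on $S_D(V'_x,W_x)$. Put $S=\bigoplus_xS_D(V'_x,W_x)$. The maps $g-1$, for $g\in V_x/V'_x$, embed $S/H^0(\cE_0)$ in a finite sum of copies of $S$. So this quotient is generic, and therefore so is $S/N$.

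This proves Proposition \ref{sat}, and with it Theorem \ref{main}.\qed

\section{Level optimisation}\label{opt}
We now prove Theorem \ref{optimal}. Let $\m$ be the ideal attached to $\rhobar$, and take $A=\Fb$.

Suppose that $\rhobar$ arises at level $U_1(\mathfrak c)$. By Proposition \ref{sat} it arises from a quaternionic form with this level away from $p$, and hence from such a form in characteristic zero. So its conductor divides $\mathfrak c$.

For the converse we treat one place $v\nmid p$ at a time, keeping the level $U^v$ fixed. Let $\rhobar_v$ be the local representation and $n$ its conductor exponent. Assuming that $M_\kappa(\Fb)^{U^v}[\m]$ is non-zero, we must find in it a non-zero vector fixed by $U_1(v^n)$.

Choose an irreducible $\GL_2(F_v)$-subrepresentation $\pi_0$ of this admissible representation. Choose a principal congruence subgroup $U_v\subset K_v(1)$ with $\pi_0^{U_v}\ne0$, and apply Proposition \ref{sat} to $U^vU_v$. This embeds $\pi_0$ in $N$ and in $\Pi=(S^{U^v})_\m$. Hence $\pi_0$ is infinite-dimensional. It is a constituent of the reduction of $\xi_v$, for a cuspidal representation $\xi$ of weight two with residual representation $\rhobar$.

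\subsection{Local representation theory}
We use Vign\'eras's classification and its compatibility with reduction \cite{Vi1,Vi2}. If $\rhobar_v$ is irreducible, then $\xi_v$ is supercuspidal of conductor exponent $n$ and has irreducible reduction. So $\pi_0$ has the required vector.

Otherwise $\pi_0$ is a constituent of the principal series over $\Fb$ attached to $\rhobar_v^{\mathrm{ss}}$, and all other constituents are characters. This principal series has a vector fixed by $U_1(v^n)$, so one of its constituents does. We are done unless one constituent is an unramified character.

In that case $\rhobar_v^{\mathrm{ss}}$ is unramified, with Frobenius eigenvalues in the ratio $q_v$, and $n\le1$. It is enough to find a non-zero Iwahori-fixed vector in $M_\kappa(\Fb)^{U^v}[\m]$. For if $n=0$, Theorem \ref{main} shows that this vector is old, so $\m$ occurs at level $U^vK_v$.

The representation $\pi_0^{K_v(1)}$ is the non-trivial constituent of $\Fb[K_v/\Iw_v]$. If $q_v\not\equiv-1\bmod p$, this is the Steinberg representation, which has an Iwahori-fixed vector. In the remaining case $\pi_0$ has no such vector, and we need a version of Carayol's lemma \cite{Ca3,Ja3} which preserves the weight.

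\subsection{The case $q_v\equiv-1\bmod p$}
Let $C^0\subset\Fb[K_v/\Iw_v]$ be the subspace of degree zero. It contains the constants, and its quotient by them is $\pi_0^{K_v(1)}$.

The group $K_v/K_v(1)$ acts on the relevant quaternionic double coset spaces with central stabilisers. These have order dividing $q_v-1$, which is prime to $p$. So $\Pi^{K_v(1)}$ is an injective module for this group, and the map $C^0\to\pi_0\subset\Pi$ extends to $\Fb[K_v/\Iw_v]$. The image $g\in\Pi^{\Iw_v}$ of the base point satisfies
\begin{equation}\label{g}
g\notin\Pi^{K_v},\qquad(\gamma-1)g\in\pi_0\ \text{ for }\gamma\in K_v,\qquad\sum_{\gamma\in K_v/\Iw_v}\gamma g=0.
\end{equation}
In particular $\m Rg\subset\Pi^{K_v}$. These properties persist if we add an element of $\Pi^{K_v}$ to $g$.

The eigenvalues of $\rhobar(\Frob_v)$ are distinct, so we may take $\rho(\Frob_v)=\mathrm{diag}(a_1,a_2)$. The usual Hecke operator $\mathsf U$ at $v$ satisfies $(\mathsf U-a_1)(\mathsf U-a_2)=0$ on $\Pi^{\Iw_v}$. Write $\Pi^{\Iw_v}=\Pi_1\oplus\Pi_2$ for the resulting decomposition. Since $i_v$ is injective, the old subspace is $\Pi^{K_v}\oplus\mathsf U\,\Pi^{K_v}$. So each projection $\Pi^{K_v}\to\Pi_j$ is injective, with image the old part of $\Pi_j$. In particular $\Pi^{K_v}\cap\Pi_j=0$.

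Let $x_1$ and $x_2$ be the upper right and lower left entries of $N_v$. For an eigenform in characteristic zero of level $\Iw_v$, either $N_v=0$, or its kernel is the line on which $\Frob_v$ acts by the eigenvalue of $\mathsf U$. Hence $x_2$ kills $\Pi_1$, the element $x_1$ kills $\Pi_2$, and $J$ acts on $\Pi^{\Iw_v}$ through $(x_1,x_2)$. As $x_1x_2g=0$, we may assume by symmetry that $x_2$ is not a unit.

Write $g=g_1+g_2$ with $g_j\in\Pi_j$. Then $x_2g_2=x_2g$ lies in $\Pi^{K_v}\cap\Pi_2=0$. So $Jg_2=0$, and $g_2$ is old by Proposition \ref{lower}. After subtracting an element of $\Pi^{K_v}$, we may therefore assume that $g\in\Pi_1$. Now $\m Rg\subset\Pi^{K_v}\cap\Pi_1=0$, so $g$ is an eigenvector for the invertible operator $\mathsf U$. The last relation in \eqref{g} reads $g+\mathsf U\eta_v^{-1}g=0$. Hence $g$ is also an eigenvector for $\eta_v$.

The image of $g$ in $S/N$ is fixed by $K_v$, by \eqref{g}. It is thus fixed by $\eta_vK_v\eta_v^{-1}$ as well, and so by $\SL_2(F_v)$. Since $S/N$ is generic, $g$ lies in $N$. So $g$ is a non-zero form of weight $\kappa$ and level $U^v\Iw_v$ which is killed by $\m$. This completes the proof of Theorem \ref{optimal}.\qed

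\section{Proof of Theorem \ref{char0}}\label{end}
Part (a) is Theorem \ref{main} applied to $f\bmod\lambda^n$. For the other parts we need two lemmas.

Choose a sufficiently small level for $f$, and an integer $N_0$ divisible by the primes in this level and by those ramified in $F$. We use a toroidal compactification of the Hilbert modular variety over $\OO_E[1/N_0]$. The bundle $\cA^\kappa$ extends to it, and Koecher's principle holds over any base \cite{Di}. Scale $f$ to be integral over this ring. If a prime $\lambda$ satisfying (1) and (2) is given, we can arrange that $p\nmid N_0$ and that $f$ is non-zero modulo $\lambda$.

\begin{lemma}\label{finite}
Suppose that $\pi_v$ is an unramified twist of Steinberg. Then $f\bmod\lambda^n$ is old at $v$ for only finitely many pairs $(\lambda,n)$ with $\lambda\nmid N_0$ and $n\ge1$.
\end{lemma}
\begin{proof}
We may take the level to be $U^v\Iw_v$, with $U^vK_v$ sufficiently small. The group $H^1$ of $\cA^\kappa$ on the compactification of level $U^vK_v$ is finitely generated. Let $c\ne0$ kill its torsion. Then $c$ times any form of this level modulo $\lambda^n$ lifts to $\OO_E[1/N_0]$.

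So if $f\bmod\lambda^n$ is old, the class of $cf$ in the integral cokernel of $i_v$ is divisible by $\lambda^n$. This cokernel is finitely generated, and the class is not torsion because $f$ is new at $v$. The lemma follows.
\end{proof}

\begin{proof}[Proof of (b)]
After twisting by a character of finite order unramified at $p$, we may assume that $\pi_v$ is an unramified twist of Steinberg. If $p=2$, we also make a totally real quadratic base change in which $v$ splits, the primes above $2$ are inert, and $\overline r_\lambda$ stays absolutely irreducible. Theorem \ref{main} now applies. If the monodromy operator were zero, then $r_\lambda$ would be unramified at $v$ by \cite{Ja1}. So $f\bmod\lambda^n$ would be old for every $n$, contradicting Lemma \ref{finite}.
\end{proof}

\begin{lemma}\label{irred}
If $\pi_v$ is special, then $\overline r_\lambda$ is absolutely irreducible for all but finitely many $\lambda$.
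\end{lemma}
\begin{proof}
Hecke orbits are dense in the complex Hilbert modular variety. So finitely many translates of $f$ have no common zero, and the same is then true modulo almost all $\lambda$. For such $\lambda$, the form $f$ is non-zero on the orbit of a superspecial point $x$.

The fibre of $\cA^\kappa$ at $x$ embeds $V_x$-equivariantly in the reduction of
\[W=\bigotimes_\tau\mathrm{Sym}^{k_\tau}H_\tau\otimes(\wedge^2H_\tau)^{l_\tau},\qquad\text{where }H^1_{\mathrm{cris}}(A_x)=\bigoplus_\tau H_\tau.\]
This is a lattice in an algebraic representation of $D^\times$. The group $V_x$ is an Iwahori subgroup at the primes above $p$ where $D$ is split, and is maximal at the others (see \cite[Theorem 5.2]{TX} for the stratum $\s$). At sufficiently small level, quaternionic forms with values in the reduction of $W$ lift to $W$. By the Deligne--Serre lemma and the Jacquet--Langlands correspondence, $\overline r_\lambda^{\mathrm{ss}}$ therefore arises from a cusp form of weights $k_\tau+2$ and Iwahori level at $p$.

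The Galois representation of that form is semistable above $p$, with Hodge--Tate weights in an interval independent of $\lambda$ \cite{Sk}. We now use a theorem of Caruso (see \cite{CS}). For a semistable representation of an unramified $p$-adic field with Hodge--Tate weights in $[0,h]$, where $h<p-1$, the tame inertia weights of the reduction lie in $[0,h]$.

Suppose that $\overline r_\lambda^{\mathrm{ss}}=\chi_1\oplus\chi_2$ over $\Fb$ for infinitely many $\lambda$. Away from $p$, the conductors of the $\chi_i$ divide $\n$. By class field theory,
\[\chi_i((a))\equiv\prod_\tau\tau(a)^{n_{i,\tau}}\bmod\lambda\]
for totally positive $a\equiv1\bmod\n$ prime to $p$, with exponents bounded independently of $\lambda$. Passing to an infinite subset, we may assume that the exponents are constant.

Taking $a$ to be a unit, Dirichlet's theorem shows that $n_{i,\tau}=n_i$ does not depend on $\tau$. Taking $a$ to generate a prime $r$, we find that the trace of $\Frob_r$ is $q_r^{n_1}+q_r^{n_2}$. So the restriction of $r_\lambda$ to the narrow ray class field of conductor $\n$, which is semisimple, is a sum of two powers of the cyclotomic character. These powers are distinct, since the eigenvalues of $\Frob_v$ have ratio $q_v^{\pm1}$. The two eigenlines are then stable under $G_F$, contradicting the irreducibility of $r_\lambda$.
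\end{proof}

\begin{proof}[Proof of (c)]
Let $r|\n$. If $\pi_r$ is not special, then by \cite{Ja1} inertia at $r$ acts through a finite group of order independent of $\lambda$. The conductor at $r$ is preserved by reduction whenever $p$ does not divide this order.

If $\pi_r$ is special, fix a twist of $\pi$ which is an unramified twist of Steinberg at $r$. Apply part (a) and Lemmas \ref{finite} and \ref{irred} to it. They show that, for almost all $\lambda$, inertia at $r$ acts on $\overline r_\lambda$ by a fixed character of order prime to $p$ times a non-trivial unipotent representation. So the conductor at $r$ again equals that of $\pi_r$.

Finally, for almost all $\lambda$ the image of $\overline r_\lambda$ is absolutely irreducible, and it has order divisible by $p$ because of the place $v$. For $p\ge7$, Dickson's classification shows that it contains a conjugate of $\SL_2(\F_p)$.
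\end{proof}

\end{document}
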